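\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\les}{\preccurlyeq}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Khintchine-type theorems for arbitrary functions]{Khintchine-type theorems for values of\\ arbitrary Borel functions at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

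\begin{document}

\begin{abstract}
Kleinbock and Skenderi found a criterion for the inequality $|f(gv)|\le\psi(\|v\|)$ to have infinitely many solutions $v\in\Z^n$ for almost every $g\in\SL_n(\R)$, assuming that $f$ is subhomogeneous and that $\psi$ is regular and nonincreasing. We prove a criterion for every Borel function $f$ and every nonincreasing $\psi$. For $n\ge3$ and the maximum norm we remove monotonicity too, so that no hypothesis on $\psi$ remains. For subhomogeneous $f$ and nonincreasing $\psi$ we show that the number of solutions is asymptotic to the corresponding volume $V$. When $n\ge 3$ the error is $O(V^{1-1/n+\eps})$, and the exponent $1-1/n$ is best possible. We also weaken the known sufficient condition for uniform approximation, and exhibit a homogeneous function for which it is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Margulis' solution of the Oppenheim conjecture \cite{Mar}, an irrational nondegenerate indefinite quadratic form in $n\ge3$ variables takes arbitrarily small values at nonzero integer points. For an individual form it is hard to say how small these values are in terms of the size of the point. Much more is known for almost every form, and for almost every member of the $\SL_n(\R)$-orbit of certain other polynomials; see \cite{GGN,AM,KY}. Kleinbock and Skenderi \cite{KS} placed these results in a general framework modelled on Khintchine's theorem. Our purpose is to determine which of their hypotheses are needed, and to count the solutions.

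We adopt their notation. Throughout, $n\ge2$ and $\ell\ge1$ are integers, $m$ is Lebesgue measure, and $\les$ is the coordinatewise order on $\R^\ell$. For $f=(f_1,\dots,f_\ell)$ we write $|f|=(|f_1|,\dots,|f_\ell|)$, while $|x|$ is the Euclidean norm of $x\in\R^n$.

\begin{defn}
Let $f:\R^n\to\R^\ell$ be Borel, let $\psi:\R_{\ge0}\to(\R_{>0})^\ell$, and let $\nu$ be a norm on $\R^n$. Put
\begin{gather*}
A_{f,\psi,\nu}:=\{x\in\R^n:|f(x)|\les\psi(\nu(x))\},\qquad
A_{f,\psi,\nu}(T):=\{x\in A_{f,\psi,\nu}:\nu(x)\le T\},\\
B_{f,\boldsymbol\eps,\nu,T}:=\{x\in\R^n:|f(x)|\les\boldsymbol\eps,\ \nu(x)\le T\}.
\end{gather*}
\begin{itemize}
\item $f$ is \emph{$(\psi,\nu)$-approximable} if $A_{f,\psi,\nu}\cap\Z^n$ is infinite. It is \emph{uniformly $(\psi,\nu)$-approximable} if $B_{f,\psi(T),\nu,T}$ meets $\Z^n_{\ne0}:=\Z^n\ssm\{0\}$ for all large $T$.
\item $f$ is \emph{radially monotone} if $|f(tx)|\les|f(x)|$ for all $x$ and $0<t<1$. It is \emph{subhomogeneous} if the stronger bound $|f(tx)|\les t^d|f(x)|$ holds with some $d>0$.
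\item $\psi$ is \emph{nonincreasing} if its components are. It is \emph{regular} if $b\psi(t)\les\psi(at)$ for some $a>1$, $b>0$ and all $t>0$.
\end{itemize}
\end{defn}

For subhomogeneous $f$, regular nonincreasing $\psi$ and any norms $\eta,\nu$, the main result \cite[Theorem 1.3]{KS} makes two assertions. First, $f\circ g$ is $(\psi,\nu)$-approximable for almost no or almost every $g\in\SL_n(\R)$ according as $m(A_{f,\psi,\eta})$ is finite or infinite. Second, almost every $f\circ g$ is uniformly $(\psi,\nu)$-approximable if
\begin{equation}\label{eq:KS}
\sum_{k\ge1}m\big(B_{f,\psi(2^k),\eta,2^k}\big)^{-1}<\infty.
\end{equation}
The sequel \cite{KS2} treats the shifts $f-\xi$ of homogeneous functions that are nonsingular along their zero set, and of two singular families, again for regular nonincreasing $\psi$. In \cite[\S5.2]{KS} it is asked whether regularity can be dropped, and whether the number of solutions obeys an asymptotic formula.

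Our first theorem assumes nothing about $f$ beyond measurability. We write $\sigma$ for $(n-1)$-dimensional surface measure.

\begin{thm}\label{thm:A}
Let $f:\R^n\to\R^\ell$ be any Borel function.
\begin{itemize}
\item[\rm(i)] Let $\psi$ be nonincreasing and let $\nu$ be any norm. For almost every $g\in\SL_n(\R)$, the function $f\circ g$ is $(\psi,\nu)$-approximable if and only if $m(A_{f\circ g,\psi,\nu})=\infty$.
\item[\rm(ii)] Let $n\ge3$, let $\psi$ be arbitrary, and let $\nu$ be the maximum norm. For almost every $g\in\SL_n(\R)$, the function $f\circ g$ is $(\psi,\nu)$-approximable if and only if
\[
\sum_{q\ge1}\sigma\big(\{x:\nu(x)=q,\ |f(gx)|\les\psi(q)\}\big)=\infty .
\]
\end{itemize}
\end{thm}

In this generality the criterion has to depend on $g$ (Example \ref{ex:nozero}). Part (ii) is an analogue of Gallagher's theorem \cite{Gal} on simultaneous approximation without monotonicity, and it fails for $n=2$ (Example \ref{ex:DS}).

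For radially monotone $f$ the criterion is independent of $g$, and we can count solutions. Set
\begin{gather*}
N(g,T):=\#\big(\Z^n_{\ne0}\cap A_{f\circ g,\psi,\nu}(T)\big),\\
V(g,T):=m\big(A_{f\circ g,\psi,\nu}(T)\big),\qquad
W(g,T):=\int_{A_{f\circ g,\psi,\nu}(T)}\frac{dx}{1+\nu(x)}.
\end{gather*}

\begin{thm}\label{thm:B}
Let $f$ be radially monotone, let $\psi$ be nonincreasing, and let $\eta,\nu$ be any norms. The following statements hold for almost every $g\in\SL_n(\R)$.
\begin{itemize}
\item[\rm(i)] If $m(A_{f,\psi,\eta})<\infty$, then $f\circ g$ is not $(\psi,\nu)$-approximable. If $m(A_{f,\psi,\eta})=\infty$, then $N(g,T)\sim V(g,T)\to\infty$ as $T\to\infty$.
\item[\rm(ii)] If $n\ge3$ and $m(A_{f,\psi,\eta})=\infty$, then for every $\eps>0$, as $T\to\infty$,
\[
N=V+O\big(V^\eps(V^{1/2}+W)\big)=V+O\big(V^{1-1/n+\eps}\big).
\]
\item[\rm(iii)] The function $f\circ g$ is uniformly $(\psi,\nu)$-approximable, provided that some increasing sequence $t_k\to\infty$ satisfies
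\begin{equation}\label{eq:new}
\sum_{k\ge1}m\big(B_{f,\psi(t_{k+1}),\eta,t_k}\big)^{-1}<\infty.
\end{equation}
\end{itemize}
\end{thm}

Part (i) and Example \ref{ex:limit} settle both questions of \cite[\S5.2]{KS}. Regularity is unnecessary. The limit considered there, that of $N(g,T)/V(\mathrm{id},T)$, need not exist, but the limit of $N(g,T)/V(g,T)$ does.

The exponent $1-1/n$ in (ii) is optimal. For the maximum norm, $N(g,\cdot)$ is constant between consecutive integers, while for $f=0$ we have $V=(2T)^n$. The finer bound in (ii) says that, apart from a surface term of this kind, one has the square-root error of Schmidt's theorem \cite{Sch}.

Condition \eqref{eq:KS} implies \eqref{eq:new} with $t_k=2^k$, because $\frac12B_{f,\boldsymbol\eps,\eta,2T}\subset B_{f,\boldsymbol\eps,\eta,T}$. For products of linear forms, a sparser sequence gains a factor $\log T$ and yields the optimal power of the logarithm (Corollary \ref{cor:prod}). On the other hand, there is a homogeneous $f$ for which these conditions are necessary, for every nonincreasing $\psi$ (Proposition \ref{prop:sharp}). It follows that the order of magnitude of the volumes cannot characterize uniform approximability.

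The results are also informative in the original setting of quadratic forms.

\begin{cor}\label{cor:quad}
Let $Q$ be a nondegenerate indefinite quadratic form in $n\ge3$ variables, let $\xi\in\R$, and put $f=Q-\xi$.
\begin{itemize}
\item[\rm(i)] Let $\nu$ be the maximum norm and let $\psi$ be any positive function. Then $f\circ g$ is $(\psi,\nu)$-approximable for almost no or almost every $g\in\SL_n(\R)$ according as $\sum_q q^{n-3}\psi(q)$ converges or diverges.
\item[\rm(ii)] Let $\nu$ be any norm and $\psi(t)=b(1+t)^{-s}$, where $b>0$ and $0\le s<n-2$. For almost every $g\in\SL_n(\R)$ and every $\eps>0$ we have, as $T\to\infty$, $V(g,T)\asymp T^{n-2-s}$ and
\[
N(g,T)=V(g,T)+O\big(T^{(n-2-s)/2+\eps}+T^{n-3-s+\eps}\big).
\]
\end{itemize}
\end{cor}

For values in a fixed interval the error is thus $O(T^{1/2+\eps})$ if $n=3$ and $O(T^{n-3+\eps})$ if $n\ge4$. The exponent $n-3$ is optimal for the maximum norm. Power savings for Euclidean balls go back to Athreya and Margulis \cite{AM}.\footnote{The exponent stated in \cite[Theorem 1.2]{AM} is $(n-1)/2+\eps$. It is larger than ours for $n\le4$ and smaller for $n\ge6$. It cannot be correct for $n\ge8$, since the count is constant for $\sqrt q<T<\sqrt{q+1}$, $q\in\N$, while the main term increases by an amount of order $T^{n-4}$. We therefore compare with \cite{KY}.} For targets of length $T^{-s}$, Kelmer and Yu \cite{KY} save any power of $T$ below $2(n-2-s)/(n^2+n+4)$. In (ii) we save any power below $\min\{1,(n-2-s)/2\}$.

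Like \cite{AM,KY,KS}, we use the mean value theorems of Siegel and Rogers. The obstacle is that the region in which one counts points of $g\Z^n$ itself depends on $g$, through the norm $\nu\circ g^{-1}$. In \cite{AM,KY} this norm is replaced by nearby norms from a fixed net. We borrow that device for the qualitative statements, and add a differentiation argument showing that the borderline $g$ form a null set. Theorem \ref{thm:A}(ii) comes from an exact covariance identity for a copy of $\ASL_{n-1}(\R)$ inside $\SL_n(\R)$. For the error term a net is too wasteful. Instead we prove a version of Rogers' estimate that allows weights depending on the integer vector $v$ as well as on $gv$.

The mean square estimates are in \S\ref{sec:count}. In \S\ref{sec:laws} we prove more general forms of Theorems \ref{thm:A} and \ref{thm:B}, several of which hold for the other groups considered in \cite{KS}. Examples occupy \S\ref{sec:ex}, and \S\ref{sec:end} lists what remains open.

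\section{Counting estimates for generic lattices}\label{sec:count}

Let $G$ be a closed subgroup of $\ASL_n(\R)=\SL_n(\R)\ltimes\R^n$ in which the stabilizer $\Gamma$ of $\Z^n$ is a lattice. Let $\PP\subset\Z^n$ be $\Gamma$-invariant and let $r>1$. Call $(G,\PP,r)$ \emph{admissible} if there are $c,D>0$ with the following property: for every bounded Borel $E\subset\R^n$, the function $g\mapsto\#(g\PP\cap E)$ on the probability space $G/\Gamma$ has mean $c\,m(E)$, and its $L^r$-distance from the mean is at most $D\,m(E)^{1/r}$. These are the Siegel and Rogers axioms of \cite{KS}.

By \cite[Theorems 2.5, 2.6, 2.8]{KS}, the triple $(\SL_n(\R),\Z^n_{\ne0},r)$ is admissible with $c=1$, where $r=2$ if $n\ge3$ and $1<r<2$ if $n=2$. The triple $(\SL_n(\R),\Z^n_{\rm pr},2)$, with $\Z^n_{\rm pr}$ the set of primitive vectors, is admissible for all $n\ge2$. The groups $\ASL_n(\R)$ and $\mathrm{Sp}_n(\R)$ give further examples. We use the following variant of Schmidt's theorem.

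\begin{thm}[{\cite[Theorem 2.9]{KS}}]\label{thm:KS}
Let $(G,\PP,r)$ be admissible, let $E,F_1,F_2,\dots\subset\R^n$ be Borel, and let $\eta$ be a norm. For almost every $g\in G$:
\begin{itemize}
\item[\rm(i)] if $m(E)<\infty$, then $g\PP\cap E$ is finite;
\item[\rm(ii)] if $m(E)=\infty$, then $\#(g\PP\cap E\cap\{\eta\le T\})\sim c\,m(E\cap\{\eta\le T\})$ as $T\to\infty$;
\item[\rm(iii)] if $0<m(F_k)<\infty$ and $\sum_km(F_k)^{1-r}<\infty$, then $g\PP$ meets $F_k$ for all large $k$.
\end{itemize}
\end{thm}

The next lemma will replace Theorem \ref{thm:KS} when $\psi$ is not monotone.

\begin{lem}\label{lem:farey}
Let $d\ge2$ and let $F_1,F_2,\dots\subset\R^d$ be bounded Borel sets. For $l\in\ASL_d(\R)$ consider the pairs $(p,q)\in\Z^d\times\N$ with $l(p/q)\in F_q$. If $\sum_qq^dm(F_q)<\infty$, then for almost every $l$ there are finitely many such pairs. Otherwise, for almost every $l$ there are infinitely many primitive ones.
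\end{lem}

\begin{proof}
A random element of $\ASL_d(\R)/\ASL_d(\Z)$ is represented by $l:z\mapsto h(z+t)$, where $h$ is uniform in a fundamental domain for $\SL_d(\R)/\SL_d(\Z)$ and $t$ is independent and uniform in $[0,1)^d$. The mean of $\#(l(q^{-1}\Z^d)\cap F_q)$ is $q^dm(F_q)$, which gives the first claim.

Let $a,b\in\N$ and let $F,F'$ be bounded Borel sets. Subtraction maps $(a^{-1}\Z^d/\Z^d)\times(b^{-1}\Z^d/\Z^d)$ onto $\Lambda/\Z^d$, where $\Lambda=\operatorname{lcm}(a,b)^{-1}\Z^d$, and its fibres have $\gcd(a,b)^d$ elements. We integrate first in $t$, and then in $h$ by Siegel's formula \cite{Sie}. This gives
\begin{align*}
&\mathbb E\,\#\{(z,z')\in a^{-1}\Z^d\times b^{-1}\Z^d:z\ne z',\ lz\in F,\ lz'\in F'\}\\
&\qquad=\gcd(a,b)^d\int_F\mathbb E\sum_{u\in\Lambda\ssm\{0\}}\one_{F'}(y+hu)\,dy=a^dm(F)\cdot b^dm(F').
\end{align*}
(For $a=b=1$ this is \cite[Lemma 4]{Ath}.) Let $X_q$ count the points $z$ of exact denominator $q$ with $lz\in F_q$. By M\"obius inversion,
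\[
\mathbb EX_q=m(F_q)\sum_{a\mid q}\mu(q/a)a^d\ge q^dm(F_q)/\zeta(d).
\]
M\"obius inversion in both $a$ and $b$ shows that pairs $z\neq z'$ contribute $\mathbb EX_q\,\mathbb EX_{q'}$ to $\mathbb E(X_qX_{q'})$. Pairs with $z=z'$ occur only if $q=q'$, and they contribute $\mathbb EX_q$. Hence the variance of $X_1+\dots+X_q$ equals its mean. If this mean tends to infinity, Chebyshev's inequality gives $\sum_qX_q=\infty$ almost surely.
\end{proof}

For the rest of this section $n\ge3$, $dg$ is Haar measure on $\SL_n(\R)$, and $e(t)=e^{2\pi it}$. For bounded Borel functions $a,\varphi$ on $\R^n\ssm\{0\}$, with $\varphi$ of bounded support, put
\[
\DD(a,\varphi)(g):=\sum_{v\in\Z^n_{\ne0}}a(v)\varphi(gv)-\int_{\R^n}a(x)\varphi(gx)\,dx.
\]
Rogers' second moment formula \cite{Rog} (see also \cite[\S2.3]{KY}) implies that, for compact $K\subset\SL_n(\R)$,
\begin{equation}\label{eq:rogers}
\int_K|\DD(1,\varphi)|^2\,dg\ll_K\int_{\R^n}|\varphi|^2\,dm.
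\end{equation}
We extend this to rapidly varying $a$. Fix constants $C_\alpha$, one for each multi-index $\alpha$. For $0<\delta\le1/4$, a \emph{$\delta$-weight} is a smooth function $a:\R^n\ssm\{0\}\to\mathbb C$ such that, for some $\tau\in\R$,
\[
a(tx)=t^{i\tau}a(x)\quad(t>0),\qquad|\partial^\alpha a(x)|\le C_\alpha(\delta|x|)^{-|\alpha|}\quad\text{for all }\alpha.
\]

\begin{prop}\label{prop:key}
Each $g_0\in\SL_n(\R)$ has a compact neighbourhood $K$ with the following property. Let $a$ be a $\delta$-weight, let $H\ge1$, let $S$ be a bounded Borel subset of $\{y:|y|\ge H/\delta\}$, and let $|\varphi|\le\one_S$. Then for every integer $J>2n$,
\[
\int_K|\DD(a,\varphi)|^2\,dg\ll m(S)+H^{-J}m(S)^2.
\]
The implied constant depends only on $g_0$, $J$ and the $C_\alpha$.
\end{prop}

\begin{proof}
Choose $K$ and a smooth $\chi\ge\one_K$ with compact support on which $\|g_0g^{-1}-I\|\le1/2$. Let $\Theta$ be a maximal $\delta$-separated subset of the unit sphere. Partition $S$ into Borel sets $S_\theta$, $\theta\in\Theta$, such that $y/|y|$ is within $\delta$ of $\theta$ for $y\in S_\theta$. Put $\varphi_\theta=\varphi\one_{S_\theta}$ and $\DD_\theta=\DD(a,\varphi_\theta)$. Call $\theta,\theta'$ \emph{adjacent} if $\min_\pm|\theta\pm\theta'|\le3\delta$. Each $\theta$ is adjacent to $O(1)$ others. By Cauchy--Schwarz it is therefore enough to prove that
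\begin{align}
\int\chi\,|\DD_\theta|^2\,dg&\ll m(S_\theta),\label{eq:diag}\\
\int\chi\,\DD_\theta\overline{\DD_{\theta'}}\,dg&\ll H^{-J}m(S_\theta)m(S_{\theta'})\quad\text{if $\theta,\theta'$ are not adjacent.}\label{eq:off}
\end{align}

\emph{Proof of \eqref{eq:diag}.} For $y\in S_\theta$ write $y/|y|=\theta+\delta\omega(y)$, so that $|\omega(y)|\le1$. On the ball $|\omega|\le2$, each derivative of $\omega\mapsto a(g^{-1}(\theta+\delta\omega))$ is bounded uniformly in $\delta$, $\theta$ and $g\in\operatorname{supp}\chi$. Multiplying by a fixed cutoff and applying Fourier inversion, we obtain
\[
a(g^{-1}y)=|y|^{i\tau}\int_{\R^n}\gamma_g(z)\,e(z\cdot\omega(y))\,dz\quad(y\in S_\theta),\qquad\gamma_g(z)\ll(1+|z|)^{-n-1}.
\]
With $\varphi_{\theta,z}(y)=\varphi_\theta(y)|y|^{i\tau}e(z\cdot\omega(y))$, which does not depend on $g$, it follows that
\[
|\DD_\theta(g)|\ll\int_{\R^n}(1+|z|)^{-n-1}|\DD(1,\varphi_{\theta,z})(g)|\,dz.
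\]
Minkowski's inequality and \eqref{eq:rogers} give \eqref{eq:diag}.

\smallskip
\emph{Proof of \eqref{eq:off}.} Let $\phi_t(x)=t^{-n}\phi(x/t)$, where $\phi$ is a smooth compactly supported probability density. By Poisson summation,
\[
p_t(x):=\sum_{v\in\Z^n}\phi_t(x-v)-1=\sum_{k\in\Z^n_{\ne0}}\widehat\phi(tk)\,e(k\cdot x),\qquad|\widehat\phi|\le1.
\]
The integrals $\int a(x)\varphi_\theta(gx)p_t(x)\,dx$ are bounded uniformly in $0<t\le1$ and $g\in\operatorname{supp}\chi$. As $t\to0$ they tend to $\DD_\theta(g)$ whenever all points of $g\Z^n_{\ne0}$ are Lebesgue points of $\varphi_\theta$, hence for almost every $g$. Substitute $y=gx$ and $h=g^{-1}$, and use dominated convergence. We find that the left side of \eqref{eq:off} has absolute value at most
\[
\int_{S_\theta}\int_{S_{\theta'}}\sum_{k,k'\ne0}|I(k,k',y,y')|\,dy'\,dy,
\]
where
\[
I(k,k',y,y')=\int\chi(h^{-1})\,a(hy)\overline{a(hy')}\,e(k\cdot hy-k'\cdot hy')\,dh.
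\]
Since $J>2n$, it suffices to show that this integral is $O\big((H\max\{|k|,|k'|\})^{-J}\big)$. By symmetry assume $|k|\ge|k'|$. We integrate by parts along a unipotent subgroup that fixes $y'$.

Let $b_0$ be the unit vector in the direction of the projection of $y$ to $(y')^\perp$. Nonadjacency gives $b_0\cdot y\gg\delta|y|$. As $n\ge3$, there is a unit vector $b_1$ orthogonal to $y$ and $y'$. Put $w=(g_0^{-1})^{\mathsf T}k$. The two vectors $(b_0\pm b_1)/\sqrt2$ are orthonormal, so one of them, say $b$, satisfies $|b\cdot w|\le|w|/\sqrt2$. Let $u$ be the unit vector in the direction of the projection of $w$ to $b^\perp$. Then
\[
b\cdot u=b\cdot y'=0,\qquad\beta:=b\cdot y\gg\delta|y|,
\]
and on the support of the integrand
\[
k\cdot hu=w\cdot g_0hu\ge\big(\tfrac1{\sqrt2}-\tfrac12\big)|w|\gg|k|.
\]
The matrices $I+s\,ub^{\mathsf T}$, $s\in\R$, form a subgroup of $\SL_n(\R)$. Let $\partial$ denote differentiation along right translation by this subgroup, which preserves $dh$. We have
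\[
\partial(hy)=\beta hu,\qquad\partial(hu)=\partial(hy')=0.
\]
So the derivative of the phase is $\beta\,k\cdot hu\gg\beta|k|$, and its second derivative vanishes. Since $\beta/(\delta|y|)\gg1$, the $J$th derivative of the amplitude is $O\big((\beta/(\delta|y|))^J\big)$. Integrating by parts $J$ times gives the bound $(\delta|y||k|)^{-J}\le(H|k|)^{-J}$, as required.
\end{proof}

The Rademacher--Menshov argument, used in this context in \cite{Sch}, turns this into a maximal inequality.

\begin{cor}\label{cor:max}
In Proposition \ref{prop:key}, suppose that $m(S)\le M$ and $H=M^\eps$, where $M\ge2$ is a power of $2$ and $\eps>0$. Let $\rho:S\to\R$ be bounded and Borel. Then
\[
\DD^*(a,\varphi):=\sup_t|\DD(a,\varphi\one_{\{\rho\le t\}})|\quad\text{satisfies}\quad\|\DD^*(a,\varphi)\|_{L^2(K)}\ll_\eps M^{1/2}\log M.
\]
\end{cor}

\begin{proof}
We may assume $m(S)>0$. The subsets $\{\rho<t\}\cup\{\rho=t,\ |y|\le t'\}$ of $S$ form a chain. This chain contains every $\{\rho\le t\}$, and the measures of its members fill $[0,m(S)]$. Pick members $\varnothing=S_0\subset\dots\subset S_M=S$ with $m(S_i)=i\,m(S)/M$. For $0\le j\le\log_2M$, let $\mathcal B_j$ be the partition of $S$ into the sets $S_{(i+1)2^j}\ssm S_{i2^j}$. Every $\{\rho\le t\}$ is a disjoint union of at most one member of each $\mathcal B_j$ and a subset of a member of $\mathcal B_0$. Members of $\mathcal B_0$ have measure at most $1$, so
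\[
\DD^*(a,\varphi)\ll\sum_j\Big(\sum_{B\in\mathcal B_j}|\DD(a,\varphi\one_B)|^2\Big)^{1/2}+\Big(\sum_{B\in\mathcal B_0}|\DD(1,\one_B)|^2\Big)^{1/2}+1.
\]
By Proposition \ref{prop:key} with $J\ge1/\eps$, and by \eqref{eq:rogers}, each square root has $L^2(K)$-norm $O(M^{1/2})$.
\end{proof}

\section{Zero--full laws and the number of solutions}\label{sec:laws}

Given an admissible triple $(G,\PP,r)$, put $N_\PP(g,T):=\#(\PP\cap A_{f\circ g,\psi,\nu}(T))$, and denote the linear part of $g\in G$ by $\bar g$. We start with two lemmas. The first replaces the moving norm $\nu\circ\bar g^{-1}$ by fixed ones.

\begin{lem}\label{lem:sandwich}
Let $(G,\PP,r)$ be admissible, $f$ Borel, and $\psi$ nonincreasing. For almost every $g\in G$, every norm $\nu$ and every rational $\theta>1$, there is a norm $\eta$ such that $\eta<\nu\circ\bar g^{-1}<\theta\eta$ on $\R^n\ssm\{0\}$, and such that as $T\to\infty$ both $c^{-1}N_\PP(g,T)$ and $V(g,T)$ lie between
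\[
(1-o(1))\,m\big(A_{f,\psi,\theta\eta}(T)\big)-O(1)\qquad\text{and}\qquad(1+o(1))\,m\big(A_{f,\psi,\eta}(T)\big)+O(1).
\]
\end{lem}

\begin{proof}
Take a countable family of norms that is closed under multiplication by positive rationals and is dense among all norms for uniform convergence on the sphere. Almost every $g$ satisfies Theorem \ref{thm:KS}(i),(ii) with $E=A_{f,\psi,\eta}$, for every $\eta$ in the family. Choose $\eta$ in the family with $\eta<\nu\circ\bar g^{-1}<\theta\eta$. As these inequalities are strict, $\eta(y)\le\nu(g^{-1}y)\le\theta\eta(y)$ for all large $y$. Since $\psi$ is nonincreasing, the inclusions
\[
A_{f,\psi,\theta\eta}(T)\subset gA_{f\circ g,\psi,\nu}(T)\subset A_{f,\psi,\eta}(T)
\]
hold outside a bounded set that does not depend on $T$. The lemma follows.
\end{proof}

The second lemma says that a generic image of a ball is not tangent to a given closed set.

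\begin{lem}\label{lem:touch}
Let a second countable Lie group $G$ act smoothly on $\R^d$ by affine maps, in such a way that every nonzero point has an open orbit. Let $\nu$ be a norm and let $Z\subset\R^d$ be closed. For almost every $g\in G$, either $g\{\nu<1\}$ meets $Z$, or $g\{\nu\le1\}$ is disjoint from $Z$.
\end{lem}

\begin{proof}
We may assume $Z\ne\varnothing$. The function $\gamma(g)=\min_{z\in Z}\nu(g^{-1}z)$ is locally Lipschitz, and we must show that $\{\gamma=1\}$ is null. By the theorems of Rademacher and Lebesgue, almost every point of this set is both a density point and a point of differentiability. At such a point the derivative of $\gamma$ vanishes.

Now let $\gamma(g)=1=\nu(x)$, where $x\in g^{-1}Z$. The orbit of $x$ is open, so some $X$ in the Lie algebra satisfies $\exp(sX)x=(1-s)x+O(s^2)$. Hence $\gamma(g\exp(-sX))\le1-s+O(s^2)$ for small $s>0$. Thus the derivative vanishes at no point of $\{\gamma=1\}$.
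\end{proof}

For a Borel measure $\kappa$ on $\R^d$, let $Z(\kappa)$ be the closed set of points having no neighbourhood of finite measure. An open set that meets $Z(\kappa)$ has infinite measure, and a compact set that misses it has finite measure. For nonincreasing $\psi$ we also use the Borel function
\[
R(y):=\sup\{t\ge0:|f(y)|\les\psi(t)\}\in[0,\infty]\qquad(\sup\varnothing:=0).
\]
The inequality $|f(y)|\les\psi(t)$ holds if $0\le t<R(y)$, and it fails if $t>R(y)$.

\begin{thm}\label{thm:asym}
Let $(G,\PP,r)$ be admissible, $f$ Borel, $\psi$ nonincreasing, and $\nu$ a norm.
\begin{itemize}
\item[\rm(i)] Suppose that the linear parts of the elements of $G$ act transitively on $\R^n\ssm\{0\}$, as they do for $\SL_n(\R)$, $\ASL_n(\R)$ and $\mathrm{Sp}_n(\R)$. Then for almost every $g\in G$, the set $\PP\cap A_{f\circ g,\psi,\nu}$ is infinite if and only if $m(A_{f\circ g,\psi,\nu})=\infty$.
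\item[\rm(ii)] Suppose that $f$ is radially monotone. Then $m(A_{f,\psi,\eta})$ is either finite for all norms $\eta$ or infinite for all of them. For almost every $g\in G$, the count $N_\PP(g,T)$ is bounded in the first case, and $N_\PP(g,T)\sim cV(g,T)\to\infty$ in the second.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\kappa$ be the image of Lebesgue measure on $\{R>0\}$ under $y\mapsto y/R(y)$, where $y/\infty=0$. For every norm $\eta$,
\[
\kappa(\{\eta<1\})\le m(A_{f,\psi,\eta})\le\kappa(\{\eta\le1\}).
\]
Apply Lemma \ref{lem:touch} to $Z(\kappa)$ and the action by linear parts. For almost every $g$, the infimum of $\nu\circ\bar g^{-1}$ on $Z(\kappa)$ differs from $1$. Take $\theta$ close to $1$ and $\eta$ as in Lemma \ref{lem:sandwich}. If the infimum is less than $1$, then $\{\theta\eta<1\}$ meets $Z(\kappa)$. Hence $m(A_{f,\psi,\theta\eta})=\infty$, and both $N_\PP(g,T)$ and $V(g,T)$ are unbounded. If the infimum exceeds $1$, then $\{\eta\le1\}$ misses $Z(\kappa)$. Hence $m(A_{f,\psi,\eta})<\infty$, and both are bounded.

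(ii) If $y\in A_{f,\psi,\eta}$ and $\theta\ge1$, then $|f(y/\theta)|\les|f(y)|\les\psi(\theta\eta(y/\theta))$. Therefore
\begin{equation}\label{eq:scale}
A_{f,\psi,\theta\eta}(T)\subset A_{f,\psi,\eta}(T)\subset\theta A_{f,\psi,\theta\eta}(T).
\end{equation}
All norms are equivalent and $A_{f,\psi,\eta}$ decreases as $\eta$ increases, so the first assertion follows. In the finite case Lemma \ref{lem:sandwich} shows that $N_\PP$ is bounded. In the infinite case it shows, with \eqref{eq:scale}, that $V\to\infty$ and that all limit points of $N_\PP/(cV)$ lie in $[\theta^{-n},\theta^n]$. Let $\theta\to1$.
\end{proof}

We next remove monotonicity. The targets may now be arbitrary sets.

\begin{thm}\label{thm:sets}
Let $n\ge3$, let $\|\cdot\|$ be the maximum norm, and let $E_1,E_2,\dots\subset\R^n$ be Borel. For almost every $g\in\SL_n(\R)$ the following holds. If
\[
\sum_{q\ge1}\sigma\big(\{x:\|x\|=q,\ gx\in E_q\}\big)
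\]
converges, then $gv\in E_{\|v\|}$ for only finitely many $v\in\Z^n_{\ne0}$. If it diverges, then $gv\in E_{\|v\|}$ for infinitely many primitive $v$.
\end{thm}

\begin{proof}
It suffices to prove the statement with $x$ and $v$ restricted to the cone over one closed face of the unit cube. After multiplying $g$ on the right by a signed permutation matrix of determinant $1$, we may take the face to be $C\times\{1\}$, where $C=[-1,1]^d$ and $d=n-1\ge2$. Embed $\ASL_d(\R)$ in $\SL_n(\R)$ by letting $l$ send $(qz,q)$ to $(q\,l(z),q)$. By Fubini's theorem and the right invariance of Haar measure, it is enough to fix $g_0$ and treat $g=g_0l$ for almost every $l$.

Put $F_q=\{z\in\R^d:g_0(qz,q)\in E_q\}$, and define a measure by $\kappa(U)=\sum_qq^dm(F_q\cap U)$. The series for our face equals $\kappa(lC)$. The solutions in the cone are the vectors $v=(p,q)$ with $l(p/q)\in F_q\cap lC$. Almost every $l$ satisfies Lemma \ref{lem:touch} for $Z(\kappa)$, and satisfies Lemma \ref{lem:farey} for the sequences $(F_q\cap U)_q$, where $U$ runs over the open balls with rational centre and radius. Fix such an $l$.

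If the interior of $lC$ meets $Z(\kappa)$, it contains such a ball with $\kappa(U)=\infty$. Then the series diverges and there are infinitely many primitive solutions. Otherwise $lC$ misses $Z(\kappa)$, so it is covered by finitely many such balls with $\kappa(U)<\infty$. Then the series converges and there are finitely many solutions.
\end{proof}

We turn to the error term, which we also treat for arbitrary $f$. Let $V^*(g,T)$ and $W^*(g,T)$ be defined like $V(g,T)$ and $W(g,T)$, but with the norm $\nu/2$ in place of $\nu$.

\begin{thm}\label{thm:error}
Let $n\ge3$, $f$ Borel, $\psi$ nonincreasing, and $\nu$ a norm. For almost every $g\in\SL_n(\R)$ and every $\eps>0$ there is $C>0$ such that, for all $T\ge1$,
\[
V(g,T-\Delta)-CL^\eps(L^{1/2}+W^*)\le N(g,T)\le V(g,T+\Delta)+CL^\eps(L^{1/2}+W^*),
\]
where $L=2+V^*(g,T)$, $W^*=W^*(g,T)$ and $\Delta=L^\eps+T/L$.
\end{thm}

\begin{proof}
It suffices to fix $0<\eps<1/(6n)$ and prove the claim with $3\eps$ in place of $\eps$, for almost every $g$ in a set $K$ as in Proposition \ref{prop:key}. Shrinking $K$, we can find a norm $\eta$ with $\eta\le\nu\circ g^{-1}\le2\eta$ for all $g\in K$. Put $E=A_{f,\psi,\eta}$ and $E(T)=A_{f,\psi,\eta}(T)$. Then
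\begin{equation}\label{eq:incl}
gA_{f\circ g,\psi,\nu}(T)\subset E(T)\subset gA_{f\circ g,\psi,\nu/2}(T)\qquad(g\in K).
\end{equation}
If $m(E)<\infty$, then $N$ and $V$ are bounded for almost every $g\in K$ and we are done. So assume $m(E)=\infty$. On $E$ put $\rho=\min\{R,3\eta\}$, so that $\eta\le\rho\le3\eta$. For $g\in K$ and $y=gx\in E\ssm\{0\}$,
\begin{equation}\label{eq:rho}
\nu(x)<\rho(y)\ \Longrightarrow\ x\in A_{f\circ g,\psi,\nu}\ \Longrightarrow\ \nu(x)\le\rho(y).
\end{equation}

\emph{Step 1: decomposition.} Let $M$ be a large power of $2$ and put $H=M^\eps$. Choose $T_M$ so that $E_M:=E(T_M)$ has measure $M$, and put $W_M=\int_{E_M}(1+|y|)^{-1}dy$. Let $u_i=2^iH^3$ for $0\le i\le i_0$, where $i_0$ is least with $u_{i_0}\ge M^2$, and let $u_{i_0+1}=\infty$. Outside the ball $|y|<H^3$, the set $E_M$ is the union of the $O(\log M)$ pieces
\[
S=E_M\cap\{u_i\le|y|<u_{i+1}\}.
\]
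To such a piece attach $\delta=H/u_i$. Then $H\delta\le1/H$, $\log(1/\delta)\ll\log M$, and
\begin{equation}\label{eq:delta}
|y|\ge H/\delta,\qquad H\delta\le2H^2\big(|y|^{-1}+M^{-2}\big)\qquad(y\in S).
\end{equation}
In Steps 2--4 we fix one piece.

\smallskip
\emph{Step 2: smoothing.} With $\phi_\delta$ as in the proof of Proposition \ref{prop:key}, put
\[
\lambda(x)=\log|x|+\log\big((\nu*\phi_\delta)(x/|x|)\big).
\]
Since $\nu$ is Lipschitz, $\lambda=\log\nu+O(\delta)$ and $\partial^\alpha\lambda(x)\ll\delta^{1-|\alpha|}|x|^{-|\alpha|}$ for $\alpha\ne0$. Hence the functions $a_j=e^{-ij\lambda}$, $|j|\le1/\delta$, are $\delta$-weights, with constants $C_\alpha$ independent of $j$ and $\delta$. Also $|\lambda-\log\nu|\le H\delta$, as $M$ is large.

Fix a Schwartz probability density on $\R$ with Fourier transform supported in $[-\frac1{2\pi},\frac1{2\pi}]$. Rescale it to width $\delta$ and convolve it with the indicator of $[0,\pi]+2\pi\Z$. The result is a trigonometric polynomial $P(s)=\sum_{|j|\le1/\delta}c_je^{ijs}$ with
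\[
0\le P\le1,\qquad c_j\ll\frac1{1+|j|},\qquad P(s)=\one_{\{s>0\}}+O(M^{-1})\quad\text{for }H\delta\le|s|\le3.
\]
Let $\rho_T=\min\{\rho,T\}$, and define
\[
\Phi^\pm_T(x,y)=\one_{S\cap\{\rho\le3T\}}(y)\,P\big(\log\rho_T(y)-\lambda(x)\pm2H\delta\big).
\]
Let $g\in K$ and $y=gx\in S$. Put $s=\log(\rho_T(y)/\nu(x))$, and let $\iota$ be the indicator of the condition $x\in A_{f\circ g,\psi,\nu}(T)$. We claim that, up to an error $O(M^{-1})$ in each inequality,
\begin{equation}\label{eq:squeeze}
\one_{\{s\ge4H\delta\}}\le\Phi^-_T(x,y)\le\iota\le\Phi_T^+(x,y)\le\one_{\{s>-4H\delta\}}.
\end{equation}
By \eqref{eq:rho}, $\iota=1$ if $s>0$ and $\iota=0$ if $s<0$. If $\rho(y)>3T$, then $\nu(x)\ge\eta(y)>T$, so the first four quantities in \eqref{eq:squeeze} vanish. Otherwise $|s|\le\log6$, and \eqref{eq:squeeze} follows from the properties of $P$.

\smallskip
\emph{Step 3: the smoothed discrepancy.} The variables in $\Phi_T^\pm$ separate:
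\[
\Phi^\pm_T(x,y)=\sum_jc_je^{\pm2ijH\delta}a_j(x)\,\one_S(y)\big(\rho(y)^{ij}\one_{\{\rho(y)\le T\}}+T^{ij}\one_{\{T<\rho(y)\le3T\}}\big).
\]
Thus, for all $T$, the difference $\sum_{v\ne0}\Phi_T^\pm(v,gv)-\int\Phi_T^\pm(x,gx)\,dx$ is at most
\[
D_S(g):=\sum_j|c_j|\big(\DD^*(a_j,\rho^{ij}\one_S)(g)+2\DD^*(a_j,\one_S)(g)\big)
\]
in absolute value. By Corollary \ref{cor:max},
\begin{equation}\label{eq:DS}
\int_KD_S\,dg\ll M^{1/2}\log^2M.
\end{equation}

\emph{Step 4: the boundary layer.} Let
\[
Y_S(g)=\big\{y\in S:|\log\nu(g^{-1}y)-\log\rho(y)|\le4H\delta\big\}.
\]
Given $y$, choose a traceless matrix $X$ of norm $O(1)$ with $Xy=y$. Replacing $g$ by $\exp(tX)g$ decreases $\log\nu(g^{-1}y)$ by exactly $t$. Averaging over $0\le t\le1$ and using the invariance of Haar measure, we see that $\{g\in K:y\in Y_S(g)\}$ has measure $O(H\delta)$. By \eqref{eq:delta},
\begin{equation}\label{eq:layer}
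\int_Km(Y_S(g))\,dg\ll H^2\int_S\big(|y|^{-1}+M^{-2}\big)\,dy.
\end{equation}
Put $\Delta_M=C_1H^2(1+T/M^2)$, with $C_1$ a large constant. If $y=gx\in S$ and $\nu(x)\le2T$, then \eqref{eq:delta} gives $(e^{4H\delta}-1)\nu(x)\le\Delta_M$. Together with \eqref{eq:rho}, this shows that for $y=gx\in S\ssm Y_S(g)$,
\begin{equation}\label{eq:outer}
x\in A_{f\circ g,\psi,\nu}(T-\Delta_M)\Rightarrow s\ge4H\delta,\qquad
s>-4H\delta\Rightarrow x\in A_{f\circ g,\psi,\nu}(T+\Delta_M).
\end{equation}

\emph{Step 5: conclusion.} Let $T\le T_M$. By \eqref{eq:incl}, $gA_{f\circ g,\psi,\nu}(T)\subset E_M$. The ball $|y|<H^3$ contributes $O(H^{3n})=O(M^{1/2})$ to counts and to volumes. On each piece, sum the two middle inequalities of \eqref{eq:squeeze} over lattice points, apply Step 3, and integrate the two outer inequalities using \eqref{eq:outer}. We obtain
\[
V(g,T-\Delta_M)-O(\mathcal E_M(g))\le N(g,T)\le V(g,T+\Delta_M)+O(\mathcal E_M(g)),
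\]
where
\[
\mathcal E_M(g)=M^{1/2}+M^{-1}\#(g\Z^n\cap E_M)+\sum_S\big(D_S(g)+m(Y_S(g))\big).
\]
By \eqref{eq:rogers}, \eqref{eq:DS} and \eqref{eq:layer}, $\int_K\mathcal E_M\,dg\ll H^2(M^{1/2}+W_M)$. The sum of $1/H$ over all powers $M$ of $2$ converges. By Markov's inequality and the Borel--Cantelli lemma, for almost every $g\in K$ there is therefore $M_0$ such that
\[
\mathcal E_M(g)\le H^3(M^{1/2}+W_M)\qquad(M\ge M_0).
\]

Fix such a $g$. Given $T\ge1$, take $M$ with $L\le M<2L$. By \eqref{eq:incl}, $m(E(T))<M$, so $T\le T_M$. If $M$ is bounded, then so are $N(g,T)$ and $V(g,T)$, and the claim is trivial. For large $M$ we have $\Delta_M\le L^{3\eps}+T/L$. Finally, $\eta>T$ on $E_M\ssm E(T)$, so \eqref{eq:incl} gives
\[
W_M\ll W^*+M/T\ll W^*+1,
\]
because $V^*/T\ll W^*$. This completes the proof.
\end{proof}

The result on uniform approximation needs only Theorem \ref{thm:KS}.

\begin{thm}\label{thm:unif}
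Let $(G,\PP,r)$ be admissible, $f$ Borel, $\psi$ nonincreasing, and $\nu$ a norm. Suppose that for each norm $\eta$ there is an increasing sequence $t_k\to\infty$ with
\[
\sum_km\big(B_{f,\psi(t_{k+1}),\eta,t_k}\big)^{1-r}<\infty.
\]
Then for almost every $g\in G$, the set $B_{f\circ g,\psi(T),\nu,T}$ meets $\PP$ for all large $T$. If $f$ is radially monotone, it suffices that the hypothesis hold for one norm $\eta$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:KS}(iii) to the sets in the hypothesis, for each of the norms $\eta=j\nu$, $j\in\N$. Given a generic $g$, choose $j$ with $\nu\circ\bar g^{-1}\le j\nu/2$, and let $(t_k)$ be the corresponding sequence. For large $k$ there is $v\in\PP$ with $j\nu(gv)\le t_k$ and $|f(gv)|\les\psi(t_{k+1})$. Then $\nu(v)\le t_k/2+O(1)\le t_k$, so $v\in B_{f\circ g,\psi(T),\nu,T}$ for all $T\in[t_k,t_{k+1}]$. The last assertion holds because $\theta^{-1}B_{f,\boldsymbol\eps,\eta,t}\subset B_{f,\boldsymbol\eps,\theta\eta,t}$ for radially monotone $f$ and $\theta\ge1$.
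\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorems \ref{thm:A}(i) and \ref{thm:B}(i) follow from Theorem \ref{thm:asym} with $\PP=\Z^n_{\ne0}$. Theorem \ref{thm:A}(ii) is Theorem \ref{thm:sets} with $E_q=\{y:|f(y)|\les\psi(q)\}$. Theorem \ref{thm:B}(iii) follows from Theorem \ref{thm:unif} with $\PP=\Z^n_{\rm pr}$ and $r=2$.

For Theorem \ref{thm:B}(ii), apply \eqref{eq:scale} to the radially monotone function $f\circ g$. This gives $V^*\asymp V$, $W^*\ll W$, and $V(g,\theta T)\le\theta^nV(g,T)$ for $\theta\ge1$. Use Theorem \ref{thm:error} with $\eps<1/n$. Since $L\to\infty$ and $L\ll T^n$, we have $\Delta=o(T)$, and
\[
|V(g,T\pm\Delta)-V(g,T)|\ll V\Delta/T\ll V^\eps\cdot V/T+1\ll V^\eps W+1.
\]
This proves the first estimate. Splitting the integral defining $W$ at $\nu(x)=V^{1/n}$ gives $W\ll V^{1-1/n}$, and hence the second.
\end{proof}

\section{Examples and volume estimates}\label{sec:ex}

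In this section $G=\SL_n(\R)$ and $\ell=1$. We first state two results on uniform approximation.

\begin{cor}\label{cor:prod}
Let $f(x)=x_1\cdots x_n$, let $\nu$ be any norm, and let $\eps>0$. If $\psi$ is nonincreasing and
\[
\psi(T)=\frac{(\log\log T)^{1+\eps}}{(\log T)^{n-1}}
\]
for large $T$, then $f\circ g$ is uniformly $(\psi,\nu)$-approximable for almost every $g$. The exponent $n-1$ cannot be increased.
\end{cor}

For this function the series in \cite[Corollary 4.2(iii)]{KS} and in \cite{KS2} allow only the exponent $n-2$. In particular, for binary forms they allow no $\psi$ tending to zero.

\begin{prop}\label{prop:sharp}
Define $f(x)=\max_{i<n}x_i$ if all $n$ coordinates of $x$ are positive, and $f(x)=\max_{i\le n}|x_i|$ otherwise. Let $\psi$ be nonincreasing and let $\nu$ be any norm. Then \eqref{eq:KS} is equivalent to
\begin{equation}\label{eq:series}
\sum_k2^{-k}\psi(2^k)^{1-n}<\infty.
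\end{equation}
If this holds, then almost every $f\circ g$ is uniformly $(\psi,\nu)$-approximable. If it fails, then almost no $f\circ g$ is.
\end{prop}

This $f$ is positively homogeneous of degree $1$. The sets $B_{f,\eps,\nu,T}$ have the same order of volume as those of $f_0(x)=\max_{i<n}|x_i|$. However, by Minkowski's convex body theorem, every $f_0\circ g$ is uniformly $(\psi,\nu)$-approximable once $T\psi(T)^{n-1}\to\infty$. So $f$ and $f_0$ behave in opposite ways when $\psi(T)^{n-1}=T^{-1}\log T$ for large $T$.

The proof of the proposition is a transference argument of classical type. The same series governs the inhomogeneous Dirichlet theorem of Kleinbock and Wadleigh \cite{KW}. Compare also Str\"ombergsson's lower bounds \cite{Str} for the probability that a lattice avoids a large convex set.

\begin{proof}[Proof of Corollary \ref{cor:quad}]
Fix $g$ and a norm $\nu$, and consider $F=(Q\circ g)/\nu^2$ on the Euclidean unit sphere. Its zero set is a nonempty compact smooth hypersurface, on which the gradient of $Q\circ g$ is nonzero and tangent to the sphere. Since $\nu$ is Lipschitz, $F$ is monotone and uniformly bi-Lipschitz along short arcs normal to this hypersurface. Hence $\sigma(F^{-1}(U))\asymp m(U)$ for all intervals $U$ in a small neighbourhood of $0$.

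In the coordinates $x=t\theta/\nu(\theta)$, $|\theta|=1$, we have $dx=t^{n-1}\nu(\theta)^{-n}\,dt\,d\sigma(\theta)$. The inequality $|f(gx)|\le\psi(t)$ becomes $|F(\theta)-\xi t^{-2}|\le\psi(t)t^{-2}$.

For the maximum norm and large $q$, the $q$th term of the series in Theorem \ref{thm:A}(ii) therefore has order $q^{n-3}\min\{\psi(q),q^2\}$. The sum of these terms diverges exactly when $\sum_qq^{n-3}\psi(q)$ does. This proves (i).

In (ii), the same calculation shows that $V(g,\cdot)$ is absolutely continuous, with derivative of order $T^{n-3-s}$ for large $T$. The same is true of $V^*$. Thus $V\asymp L\asymp T^{n-2-s}$ and $W^*\ll T^{n-3-s}+\log T$. For small $\eps$,
\[
V(g,T+\Delta)-V(g,T-\Delta)\ll T^{n-3-s}\Delta\ll L^\eps T^{n-3-s}+1.
\]
Now apply Theorem \ref{thm:error}. We note that $V$ increases by $\gg q^{n-3-s}$ on $[q,q+1)$. For the maximum norm $N$ is constant there, so the error is not $o(T^{n-3-s})$.
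\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
Let $\eta$ be the maximum norm. Considering the points with $1\le x_i\le T$ for $i<n$, we see that $m(B_{f,b,\eta,T})\ge b(\log T)^{n-1}$ for $0<b\le1\le T$. With $t_k=\exp(2^k)$, the $k$th term of \eqref{eq:new} is thus $O(k^{-1-\eps})$, and Theorem \ref{thm:B}(iii) applies.

If $\psi(T)=(\log T)^{-s}$ for large $T$, with $s>n-1$, then almost no $f\circ g$ is $(\psi,\nu)$-approximable, by \cite[Corollary 4.2(ii)]{KS}. Almost every $f\circ g$ has no zero in $\Z^n_{\ne0}$, so uniform approximability fails as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For any norm $\eta$ and $0<b\le T$ we have $m(B_{f,b,\eta,T})\asymp b^{n-1}T$. This gives the equivalence, and the convergent case follows from Theorem \ref{thm:B}(iii).

Suppose that \eqref{eq:series} fails, so that in particular $\psi(T)\to0$. For $j,k\in\N$, let $U_{j,k}$ be the set of $w\in\R^n$ with
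\[
0<w_i<\frac1{n\psi(2^k)}\quad(i<n),\qquad\frac1{nj2^{k+1}}<w_n<\frac1{nj2^k}.
\]
For each $j$ these boxes are bounded and disjoint, and their total volume is infinite. The map $g\mapsto(g^{-1})^{\mathsf T}$ preserves Haar measure. By Theorem \ref{thm:KS}(ii), for almost every $g$ and every $j$, the lattice dual to $g\Z^n$ therefore meets $U_{j,k}$ for infinitely many $k$.

Fix such a $g$, and choose $j$ with $|gx|\le j\nu(x)$ for all $x$. Take a large $k$ and a dual vector $w\in U_{j,k}$. Suppose that $v\in\Z^n_{\ne0}$ satisfies $\nu(v)\le2^k$ and $f(gv)\le\psi(2^k)$, and put $y=gv$. Since $k$ is large, $\psi(2^k)$ is less than the maximum norm of every nonzero vector of $g\Z^n$. So all coordinates of $y$ are positive, $y_i\le\psi(2^k)$ for $i<n$, and $y_n\le j2^k$. Then $0<w\cdot y<1$, which is impossible because $w\cdot y\in\Z$.
\end{proof}

The last three examples explain the form of Theorems \ref{thm:A} and \ref{thm:B}.

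\begin{exa}\label{ex:nozero}
For general $f$ there is no zero--full law. Let $f(x)=(1+|x|)^{-1}$, $\psi(t)=(1+t)^{-1}$ and $\nu(x)=2|x|$. Then $A_{f\circ g,\psi,\nu}=\{x:|gx|\ge2|x|\}$. Hence $f\circ g$ is $(\psi,\nu)$-approximable if the operator norm of $g$ exceeds $2$, and it is not if that norm is less than $2$.
\end{exa}

\begin{exa}\label{ex:DS}
Theorem \ref{thm:A}(ii) fails for $n=2$. Duffin and Schaeffer \cite{DS} constructed $\psi(q)\to0$ with $\sum_q\psi(q)=\infty$ such that, for almost every $\alpha$, the inequality $|q\alpha-p|\le\psi(q)$ has finitely many solutions. Replacing $\psi(q)$ by $\max\{\psi(q),q^{-2}\}$, we may take $\psi$ positive. By Cassels' lemma \cite{Cas}, the same property holds for all constant multiples of $\psi$. Take $f(x)=x_1$, so that $f(gx)=ax_1+bx_2$, where by symmetry we may assume $|a|>|b|$. All large solutions $v$ have $\nu(v)=|v_2|$, so for almost every $g$ there are finitely many. Yet the terms of the series have order $\psi(q)$, and it diverges.
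\end{exa}

\begin{exa}\label{ex:limit}
The limit considered in \cite[\S5.2]{KS} need not exist, even for homogeneous $f$ and $\psi\equiv1$. The function $U(t)=\sqrt t\,(1+\frac1{10}\sin\log t)$ is increasing and concave on $[1,\infty)$. Hence
\[
A=\big\{y:|y_i|^{n-1}\le U'(\max\{|y_n|,1\})\text{ for all }i<n\big\}
\]
is a closed star-shaped neighbourhood of $0$. Let $f$ be its Minkowski gauge, so that $A=\{f\le1\}$. Put $s_g=\nu(g^{-1}e_n)$. On $A$ we have $\nu(g^{-1}y)=s_g|y_n|+O(1)$, and so $V(g,T)=2^nU(T/s_g)+O(1)$. By Theorem \ref{thm:B}(i), for almost every $g$,
\[
\frac{N(g,T)}{V(\mathrm{id},T)}\sim\frac{U(T/s_g)}{U(T/s_{\mathrm{id}})}.
\]
The right side is a periodic function of $\log T$. It is nonconstant unless $\log(s_g/s_{\mathrm{id}})\in2\pi\Z$, which holds only on a null set.
\end{exa}

\section{Concluding remarks}\label{sec:end}

\subsection{The error term}
For $n=2$ we have proved the asymptotic formula but no error term. Both \eqref{eq:rogers} and the choice of the vector $b_1$ in Proposition \ref{prop:key} use $n\ge3$. We do not know whether Theorem \ref{thm:B}(ii) holds in the plane. For norms with curved unit sphere, one may also hope to reduce the surface term $W$.

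\subsection{Other norms without monotonicity}
The solutions depend only on the values of $\psi$ on the countable set $\nu(\Z^n)$. A criterion for arbitrary $\psi$ must therefore reflect the arithmetic of the norm. Our proof of Theorem \ref{thm:sets} uses the fact that the faces of the cube are flat and rational, and it does not cover the Euclidean norm.

\subsection{Uniform approximation for particular functions}
Proposition \ref{prop:sharp} rules out a necessary and sufficient condition that depends only on the order of the volumes and is valid for all homogeneous $f$. It leaves open the exact threshold for a given function, such as a quadratic form in $n\ge3$ variables. To find it one would need finer estimates than the second moment provides for the probability that a lattice misses $B_{f,\eps,\nu,T}$.

\end{document}
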